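# The sharp form of Simon's theorem on sensitivity and relevant variables

Claude

*Autonomous unpublished manuscript*

## Abstract

Simon proved in 1983 that a Boolean function of sensitivity $s$ depends on $O(s4^s)$ variables. Wegener gave an example with $\Theta(4^s/\sqrt s)$ variables in 1985. We improve both bounds and close the gap: the maximum lies between $4^s/32$ and $4\cdot 4^s$. The upper bound proves a conjecture of Wellens in its strong, weighted form. Consequently, the least sensitivity of a function depending on $n$ variables is $\frac12\log_2 n+O(1)$. We also prove a second conjecture of Wellens in sharp form: the maximum number of relevant variables of a monotone function of decision tree depth $d$ is $\Theta(2^d/\sqrt d)$.

## 1. Introduction

Let $f:\{0,1\}^N\to\{0,1\}$. Write $x^i$ for $x$ with bit $i$ flipped, and put
$$S(x)=\{i: f(x)\ne f(x^i)\}.$$
The *sensitivity* $s(f)$ is $\max_x|S(x)|$. The maxima over $f^{-1}(0)$ and $f^{-1}(1)$ are denoted by $s_0(f)$ and $s_1(f)$, with an empty maximum taken to be $0$.

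An *$i$-edge* is a pair $\{x,x^i\}$. It is *sensitive* if $i\in S(x)$. Let $E_i$ be the set of sensitive $i$-edges. The variable $i$ is *relevant* if $E_i\neq\emptyset$, and $n(f)$ is the number of relevant variables.

### Previous results

Simon [6] proved that $n(f)\le s(f)4^{s(f)}$. In the other direction, Wegener's monotone address function [8] has sensitivity $s$ and
$$\binom{2s-2}{s-1}+2s-2=\Theta(4^s/\sqrt s)$$
relevant variables. If $\sigma(n)$ is the least sensitivity of a function with exactly $n$ relevant variables, these results give
$$\tfrac12\log_2 n-\tfrac12\log_2\log_2 n-O(1)\le\sigma(n)\le\tfrac12\log_2 n+\tfrac14\log_2\log_2 n+O(1).$$
To my knowledge, neither bound on $n(f)$ has since been improved by more than a constant factor.

Chiarelli, Hatami and Saks [2] solved the corresponding problem for polynomial degree, up to a constant factor. Wellens [9] extended their method and proved $n(f)\le\frac12 4^{C(f)}$, where $C$ is certificate complexity. This gives $n(f)\le\frac12 4^{s(f)}$ for monotone $f$. For general $f$ he defined
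$$\operatorname{sens}_i(f)=\max_{\{x,y\}\in E_i}\bigl(|S(x)|+|S(y)|\bigr)$$
and made the following conjecture [9, §3.5].

**Conjecture (Wellens).** Every Boolean function satisfies $n(f)=O(4^{s(f)})$. More strongly, $\sum_{i\text{ relevant}}2^{-\operatorname{sens}_i(f)}=O(1)$.

Iarovikova, Kupavskii, Liu, Lobatskii and Shubin [3] recently proved an analogous weighted inequality for cross-intersecting families. It applies to certificates, but the sets $S(x)$ need not be cross-intersecting.

### New results

We prove the conjecture in a stronger form, with an average in place of the maximum. For relevant $i$, let
$$d_i(f)=\frac1{|E_i|}\sum_{\{x,y\}\in E_i}\bigl(|S(x)|+|S(y)|-2\bigr).$$

**Theorem 1.** Every Boolean function satisfies
$$\sum_{i\text{ relevant}}2^{-d_i(f)}<16.$$
Consequently,
$$\sum_{i\text{ relevant}}2^{-\operatorname{sens}_i(f)}<4\qquad\text{and}\qquad n(f)<4\cdot2^{s_0(f)+s_1(f)}\le4^{s(f)+1}.$$

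A new construction shows that this order of magnitude is attained.

**Theorem 2.** For all integers $s\ge3$ and $1\le m\le4^s/32$, there is a Boolean function of sensitivity $s$ with exactly $2s-2+m$ relevant variables.

**Corollary 3.** For every $n\ge8$,
$$\tfrac12\log_2n-1<\sigma(n)\le\left\lceil\tfrac12\log_2n+\tfrac52\right\rceil.$$

Let $R(d)$ be the maximum of $n(f)$ over monotone functions computed by a decision tree of depth at most $d$. Wegener's function gives $R(d)=\Omega(2^d/\sqrt d)$. Wellens proved $R(d)\le2^d/4+2$ and conjectured that $R(d)=o(2^d)$ [9, §3.6].

**Theorem 4.** We have $R(d)\le(4+o(1))\,2^d/\sqrt d$. Hence $R(d)=\Theta(2^d/\sqrt d)$.

The proofs of these four statements are self-contained, apart from Hoeffding's inequality.

### The method

Our argument has parallels with Knill's bound on the union of a family of minimal covers [4, Lemma 4.1 and Theorem 5.2], a relative of Tuza's set-pair method [7]. Knill's problem contains the monotone case of ours: the minterms of a monotone function are the minimal covers of its maxterms, and their union is the set of relevant variables.

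Knill first passes to a minimal system, in which every element has a private witness. He then arranges witnesses in levels and bounds the weight of each level by Bollobás's inequality [1], which expresses the disjointness of certain events.

We borrow the idea of counting disjoint events, but Bollobás's inequality cannot be used for general functions. The bound it leads to is $O(4^s/\sqrt s)$, which Theorem 2 shows to be false (see Section 7). Instead, we proceed as follows.

1. We pass to a *critical* restriction of $f$ (Section 2).
2. We choose one endpoint of each sensitive edge as its witness. Criticality forces these witnesses to be nearly private (Section 3).
3. We arrange the edges in levels so that the witnesses in each level are distinct points of the cube (Section 4).

The use of exponential weights whose average does not decrease under restriction comes from [2] and [9]. Our additions are a quantitative estimate for the increase (Lemma 6) and the choice of witnesses (Lemma 8).

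## 2. Weights and critical functions

Put $w_i(f)=2^{-d_i(f)}$ if $i$ is relevant, and $w_i(f)=0$ otherwise. Let
$$\Phi(f)=\sum_iw_i(f).$$

An *$(i,j)$-square* is a two-dimensional subcube with free coordinates $i$ and $j$. Every square contains an even number of sensitive edges. This gives two facts about an $(i,j)$-square.

* **(Q1)** If exactly one of its $i$-edges is sensitive, then exactly one of its $j$-edges is sensitive.
* **(Q2)** If both of its $i$-edges are sensitive, then both or neither of its $j$-edges are sensitive.

Let $i$ be relevant, let $j\ne i$, and choose $e$ uniformly from $E_i$. The coordinate $x_j$ is constant on $e$. Define
$$c_{ij}=\mathbb E\,\bigl|\{x\in e:j\in S(x)\}\bigr|,\qquad p_{ij}=\min_{b\in\{0,1\}}\Pr[x_j=b\text{ on }e],$$
and
$$m_{ij}=\min(c_{ij},\,6p_{ij}).$$
Thus $d_i=\sum_{j\ne i}c_{ij}$.

Let $e^j$ be the edge obtained from $e$ by flipping coordinate $j$. Each pair $\{e,e^j\}$ contains one edge with $x_j=0$ and one with $x_j=1$, so
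$$\Pr[e^j\in E_i]\le2p_{ij}.\tag{1}$$
Together with (Q1), this gives
$$c_{ij}\ge1-2p_{ij}.\tag{2}$$

Let $h(p)=-p\log_2p-(1-p)\log_2(1-p)$ be the binary entropy function.

**Lemma 5.** If $0\le p\le\frac12$ and $c\ge1-2p$, then
$$2^{c+h(p)-1}\ge1+\tfrac3{10}\min(c,6p).$$

*Proof.* Let $G(p)=2^{h(p)-2p}$. For $0<p\le\frac12$, put $t=(1-p)/(4p)\ge\frac14$. Differentiation gives
$$\frac{G''(p)}{G(p)}=(\ln t)^2-\frac1{p(1-p)}.$$
If $t\le1$, then $(\ln t)^2\le(\ln4)^2<4\le1/(p(1-p))$. If $t\ge1$, then $(\ln t)^2\le t\le1/(p(1-p))$. Hence $G$ is concave on $[0,\frac12]$.

We have $G(0)=G(\frac12)=1$. Also $G(\frac18)>49/40$, because
$$G(\tfrac18)^8=2^{22}/7^7>5.09>(49/40)^8.$$
The function $1+\frac3{10}\min(1-2p,6p)$ takes the values $1,\frac{49}{40},1$ at $p=0,\frac18,\frac12$ and is linear between these points. By concavity, it is at most $G(p)$.

Finally, put $\delta=c-(1-2p)\ge0$. Since $G(p)\ge1$ and $2^\delta\ge1+\delta\ln2$,
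$$2^{c+h(p)-1}=2^\delta G(p)\ge G(p)+\tfrac3{10}\delta\ge1+\tfrac3{10}\min(c,6p).\qquad\square$$

Write $f_{j=b}$ for the function of $N-1$ variables obtained by fixing $x_j=b$.

**Lemma 6.** If $i$ is relevant and $j\ne i$, then
$$\frac{w_i(f_{j=0})+w_i(f_{j=1})}2\ge\Bigl(1+\tfrac3{10}m_{ij}\Bigr)w_i(f).$$

*Proof.* Let $\pi_b$ be the fraction of the edges in $E_i$ that have $x_j=b$. All sums below run over those $b$ with $\pi_b>0$. For such $b$, put $a_b=d_i(f_{j=b})$. Separating the contribution of direction $j$ gives
$$d_i(f)=c_{ij}+\sum_b\pi_ba_b.$$
By convexity of the exponential function,
$$\sum_b2^{-a_b}=\sum_b\pi_b\,2^{-a_b-\log_2\pi_b}\ge2^{-\sum_b\pi_ba_b+h(p_{ij})}=2^{c_{ij}+h(p_{ij})}w_i(f).$$
Divide by $2$, and apply (2) and Lemma 5. $\square$

In particular, fixing another variable at random does not decrease the expectation of $w_i$. Fix all the variables other than $i$ at random, one at a time. The resulting function of one variable has $w_i=1$ if it is nonconstant, and $w_i=0$ otherwise. Therefore
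$$w_i(f)\le|E_i|/2^{N-1}.\tag{3}$$
This is a form of the classical edge-isoperimetric inequality for the cube.

Call $f$ *critical* if $\Phi(f_{j=b})\le\Phi(f)$ for all $j$ and $b$.

**Lemma 7.** If $f$ is critical, then for every $j$,
$$\sum_{\substack{i\ne j\\ i\text{ relevant}}}w_im_{ij}\le\tfrac{10}3\,w_j.$$

*Proof.* By criticality and Lemma 6,
$$\Phi(f)\ge\frac{\Phi(f_{j=0})+\Phi(f_{j=1})}2\ge\Phi(f)-w_j+\tfrac3{10}\sum_{\substack{i\ne j\\ i\text{ relevant}}}w_im_{ij}.\qquad\square$$

## 3. Nearly private witnesses

The next lemma holds for every Boolean function.

**Lemma 8.** Number the variables so that $|E_1|\le|E_2|\le\dots\le|E_N|$, and let $i$ be relevant. One can choose an endpoint $\tau(e)$ of each $e\in E_i$ so that, for every $j<i$,
$$\Pr_{e\in E_i}\bigl[j\in S(\tau(e))\bigr]\le m_{ij}.$$

*Proof.* For any choice of endpoints, this probability is at most $c_{ij}$. We must make it at most $6p_{ij}$ as well. There is nothing to prove if $i=1$.

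Choose $l<i$ with $p_{il}$ as small as possible. Let $\tau(e)$ be an endpoint $x$ of $e$ with $l\notin S(x)$ if there is one, and either endpoint otherwise.

First let $j=l$. If $l\in S(\tau(e))$, then $l$ is sensitive at both endpoints of $e$, so $e^l\in E_i$ by (Q1). By (1), this has probability at most $2p_{il}$.

Now let $j<i$ with $j\ne l$. After complementing coordinates if necessary, we may assume that a fraction $p_{ij}$ of $E_i$ has $x_j=1$ and a fraction $p_{il}$ has $x_l=1$.

Partition $\{0,1\}^N$ into three-dimensional subcubes with free coordinates $i,j,l$. In one such subcube $Q$, define the following counts.

* $n_i,n_j,n_l$ are the numbers of sensitive edges in the three directions.
* $u$ is the number of sensitive $i$-edges with $x_j=1$.
* $v$ is the number of sensitive $i$-edges with $x_l=1$.
* $\beta$ is the number of sensitive $i$-edges $e$ with $j\in S(\tau(e))$.

We claim that
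$$\beta+2n_i\le n_j+n_l+2u+4v.\tag{4}$$

*Case 1: $u+v\ge1$.* Here (4) is the sum of three inequalities.

First, $\beta\le n_j$. An $(i,j)$-square that contributes to $\beta$ contains a sensitive $j$-edge. If it contributes $2$, then it contains two sensitive $j$-edges, by (Q2).

Second, $n_i\le n_l+2v$. An $(i,l)$-square with exactly one sensitive $i$-edge contains a sensitive $l$-edge, by (Q1). An $(i,l)$-square with two sensitive $i$-edges contributes $1$ to $v$.

Third, $n_i\le2u+2v$. Only one $i$-edge of $Q$ has $x_j=x_l=0$, so $n_i\le1+u+v\le2(u+v)$.

*Case 2: $u=v=0$.* If $n_i=0$, then $\beta=0$ and (4) is immediate. Otherwise $Q$ contains exactly one sensitive $i$-edge $e=\{x,y\}$, where $x=\tau(e)$. By (Q1), each of $j$ and $l$ is sensitive at exactly one endpoint of $e$. Thus $n_j,n_l\ge1$, which proves (4) if $\beta=0$.

Suppose that $\beta=1$. Then $j$ is sensitive at $x$ and not at $y$. By the choice of $\tau$, the variable $l$ is sensitive at $y$ and not at $x$. Hence
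$$f(x^l)=f(x)\ne f(y)=f(y^j).$$
So the path
$$x^l,\quad(x^l)^j,\quad(y^l)^j,\quad y^j$$
contains a sensitive edge. Its edges have directions $j,i,l$, in that order. The middle edge is an $i$-edge of $Q$ other than $e$, so it is not sensitive. Therefore the first or the last edge is sensitive. Neither of these is one of the sensitive edges $\{x,x^j\}$ and $\{y,y^l\}$. It follows that $n_j+n_l\ge3=\beta+2n_i$, which proves (4).

Now sum (4) over all $Q$. Since $|E_j|,|E_l|\le|E_i|$ and $p_{il}\le p_{ij}$,
$$\begin{aligned}
\bigl|\{e\in E_i:j\in S(\tau(e))\}\bigr|&\le|E_j|+|E_l|-2|E_i|+(2p_{ij}+4p_{il})|E_i|\\
&\le6p_{ij}|E_i|.\qquad\square
\end{aligned}$$

## 4. Proof of Theorem 1

Among all restrictions of $f$, including $f$ itself, choose one that maximizes $\Phi$. This restriction is critical. It therefore suffices to prove $\Phi(f)<16$ when $f$ is critical and nonconstant.

Number the variables and choose the witnesses $\tau(e)$ as in Lemma 8. For $e\in E_i$, define the *level* of $e$ by
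$$r(e)=\bigl|\{j<i:j\in S(\tau(e))\}\bigr|.$$
Give $e$ the mass $w_i/|E_i|$, and let $M_r$ be the total mass of all sensitive edges of level $r$. Then
$$\sum_{r\ge0}M_r=\Phi(f).\tag{5}$$

Distinct edges of the same level have distinct witnesses. Indeed, if $e$ has level $r$, then its direction is the $(r+1)$-st smallest element of $S(\tau(e))$. So $\tau(e)$ and $r$ determine $e$, and each level contains at most $2^N$ edges. By (3), each edge has mass at most $2^{1-N}$. Hence
$$M_r\le2\qquad\text{for every }r.\tag{6}$$

By Lemma 8 and then Lemma 7,
$$\sum_{r\ge0}rM_r\le\sum_{i\text{ relevant}}w_i\sum_{j<i}m_{ij}\le\tfrac{10}3\sum_jw_j=\tfrac{10}3\Phi(f).\tag{7}$$

Combining (5), (6) and (7), we obtain
$$\tfrac{11}3\Phi(f)\le\sum_{r\ge0}(7-r)M_r\le2(7+6+\dots+1)=56.$$
Thus $\Phi(f)\le168/11<16$.

For an arbitrary $f$, the remaining assertions now follow from
$$d_i(f)+2\le\operatorname{sens}_i(f)\le s_0(f)+s_1(f).\qquad\square$$

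## 5. The construction

Wegener's function has $2s-2$ address bits, and only addresses in the middle layer select a target variable. We use the same number of address bits, but one eighth of all addresses select a target.

For $u\in\{0,1\}^{\mathbb Z_4}$, say that $u$ has a *descent at $c$* if $u_c=1$ and $u_{c+1}=0$. Every nonconstant $u$ has a descent. Descents cannot occur at both $c$ and $c+1$. Since the cycle has length four, all descents of $u$ therefore occur at positions of the same parity. Call this parity $g(u)\in\{0,1\}$.

*Proof of Theorem 2.* Divide $2s-2$ address bits into four blocks $B_c$, $c\in\mathbb Z_4$, with
$$|B_0|=|B_1|=\lceil(s-1)/2\rceil,\qquad|B_2|=|B_3|=\lfloor(s-1)/2\rfloor.$$
The blocks are nonempty, and any two of them contain at most $s$ bits in total. Moreover,
$$|B_0|+|B_2|=|B_1|+|B_3|=s-1.$$

For an address $z$, let $u_c(z)$ be the parity of its bits in $B_c$. Let $Z$ be the set of addresses for which $u(z)$ is $0000$ or $1111$. Then
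$$|Z|=\tfrac2{16}\cdot2^{2s-2}=4^s/32.$$
Choose a surjection $\alpha:Z\to\{1,\dots,m\}$. For $y\in\{0,1\}^m$, define
$$f(z,y)=\begin{cases}y_{\alpha(z)}&\text{if }z\in Z,\\ g(u(z))&\text{if }z\notin Z.\end{cases}$$

Suppose that $z\notin Z$, and let $c$ be a descent of $u(z)$. Flipping a bit outside $B_c\cup B_{c+1}$ preserves this descent, and hence the value of $f$. So at most $s$ variables are sensitive at $(z,y)$.

Suppose that $z\in Z$. Flipping a bit of $B_c$ creates a descent at $c$ if $u(z)=0000$, and at $c-1$ if $u(z)=1111$. In either case, the $s-1$ flips in $B_0\cup B_2$ all give one value of $f$, and the $s-1$ flips in $B_1\cup B_3$ all give the other value. So exactly $s-1$ address bits are sensitive. The only other sensitive variable is $y_{\alpha(z)}$. Thus $s(f)=s$.

Every target variable is relevant because $\alpha$ is surjective. For any $z\in Z$, each address bit is sensitive for one of the two values of $y_{\alpha(z)}$. So all $2s-2+m$ variables are relevant. $\square$

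*Proof of Corollary 3.* The lower bound follows from Theorem 1. For the upper bound, put $s=\lceil\frac12\log_2n+\frac52\rceil$. Then $4^s/32\ge n$. For $n\ge8$ we also have $2s-2<\log_2n+5\le n$. Apply Theorem 2 with $m=n-(2s-2)$. $\square$

## 6. Monotone decision trees

Here too we count variables by giving them disjoint sets of witnesses.

*Proof of Theorem 4.* Let $d$ be large and let $f$ be monotone. Among the decision trees of depth at most $d$ that compute $f$, take one with the fewest nodes. No path in this tree repeats a variable, and the two children of each internal node compute different functions.

*Step 1: average sensitivity.* We use the inequality of O'Donnell and Servedio [5],
$$\mathbb E_x|S(x)|\le\sqrt d,\tag{8}$$
and recall its proof. By monotonicity, $\Pr[j\in S(x)]=\mathbb E[(2f(x)-1)(2x_j-1)]$. Let $Y(x)$ be the sum of $2x_j-1$ over the variables queried on input $x$. Given the leaf reached, $f$ is fixed and the unqueried bits are uniform. Hence $\mathbb E|S(x)|=\mathbb E[(2f-1)Y]$. The variable $Y$ is a sum of $d$ martingale differences bounded by $1$, so $\mathbb EY^2\le d$. The Cauchy–Schwarz inequality gives (8).

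*Step 2: discarding a few variables.* Put $\varepsilon=d^{-1/4}$. Call an internal node *balanced* if the path to it has at least $(\frac12-\varepsilon)d$ answers $0$ and at least $(\frac12-\varepsilon)d$ answers $1$. Call a relevant variable *ordinary* if it labels at most $\varepsilon d$ nodes, all of them balanced.

There are fewer than $2^d$ internal nodes, so at most $2^d/(\varepsilon d)$ variables label more than $\varepsilon d$ nodes.

A node is determined by its string of answers. For each length below $d$, at most $2^de^{-2\varepsilon^2d}$ strings of that length have fewer than $(\frac12-\varepsilon)d$ zeros. To see this, pad the strings with ones to length $d$ and use Hoeffding's bound
$$\Pr\bigl[\operatorname{Bin}(d,\tfrac12)<(\tfrac12-\varepsilon)d\bigr]\le e^{-2\varepsilon^2d}.$$
The same holds with zeros and ones exchanged. So the number of relevant variables that are not ordinary is at most
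$$2^dd^{-3/4}+2d\,2^de^{-2\sqrt d}=o(2^d/\sqrt d).\tag{9}$$

Let $K$ be the number of ordinary variables. For each of them, mark one node that it labels.

*Step 3: witnesses have high sensitivity.* Suppose that $x$ reaches a marked node $v$ with label $i$, and that $i\in S(x)$. We claim that
$$|S(x)|\ge(\tfrac12-2\varepsilon)d.\tag{10}$$

Assume that $f(x)=0$; the other case is symmetric. Then $f(x^i)=1$. The path to $v$ takes the answer $0$ at no fewer than $(\frac12-\varepsilon)d$ nodes. The subtrees at the $1$-children of these nodes are pairwise disjoint, so at most $\varepsilon d$ of them contain the label $i$.

Take one of the remaining nodes, and let $j$ be its label. Both $x^j$ and $(x^i)^j$ reach its $1$-child, and $i$ is not queried below that child. Since $x_j=0$, monotonicity gives
$$f(x^j)=f((x^i)^j)\ge f(x^i)=1.$$
So $j\in S(x)$. The labels along a path are distinct, which proves (10).

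*Step 4: disjoint sets of witnesses.* Call a child of a marked node *free* if its subtree, including the child itself, contains no marked node.

Consider the tree formed by the paths from the root to the marked nodes. A marked node with no free child has two children in this tree. The nodes with two children are no more numerous than the leaves, and every leaf of this tree is a marked node with a free child. Hence at least $K/2$ marked nodes have a free child.

For each such node $v$, with label $i$, choose a free child. Let $W_v$ be the set of inputs $x$ that reach this child and satisfy $i\in S(x)$. No chosen child lies below another, since its parent would then be a marked node in the subtree of a free child. So the sets $W_v$ are pairwise disjoint.

Suppose that $v$ has depth $t$. Its children compute distinct functions $g_0\le g_1$, each of decision tree depth at most $d-t-1$. Therefore $\Pr[g_0\ne g_1]=\mathbb Eg_1-\mathbb Eg_0$ is a positive integer multiple of $2^{-(d-t-1)}$. It follows that
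$$\Pr[x\in W_v]\ge2^{-(t+1)}\,2^{-(d-t-1)}=2^{-d}.$$

By (8) and (10),
$$\frac K2\cdot2^{-d}\cdot(\tfrac12-2\varepsilon)d\le\sqrt d.$$
So $K\le(4+o(1))2^d/\sqrt d$. Together with (9), this proves the upper bound.

The lower bound is Wegener's. Take $d-1$ address bits and put $k=\lfloor(d-1)/2\rfloor$. Output $0$ if the address has weight below $k$, and $1$ if it has weight above $k$. For each address of weight $k$, output a separate target variable. This function is monotone, has depth at most $d$, and has at least $\binom{d-1}k=\Omega(2^d/\sqrt d)$ relevant variables. $\square$

## 7. Comparison with certificate complexity

We finish by showing that the factor $1/\sqrt s$, which Theorem 2 removes for sensitivity, is unavoidable for certificates. This is a translation of known results on set pairs.

A *$b$-certificate* is a partial assignment that forces $f=b$. The inequality $C(f)\le k$ means that every input extends a certificate of size at most $k$.

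A *set-pair system* is a family of pairs $(A_t,B_t)$ such that $A_t\cap B_u=\emptyset$ if and only if $t=u$. Suppose that $|A_t|=k$ and $|B_t|=k-1$ for all $t$. Tuza [7] proved that $|\bigcup_t(A_t\cup B_t)|=O(4^k/\sqrt k)$. The first main theorem of [3] sharpens this bound to $(1+o(1))\binom{2k-2}{k-1}$.

**Proposition 9.** The maximum of $n(f)$ subject to $C(f)\le k$ is $(1+o(1))\binom{2k-2}{k-1}$.

*Proof.* Wegener's function with $2k-2$ address bits has $C(f)\le k$ and gives the lower bound.

For the upper bound, consider only certificates of size at most $k$. Encode a $1$-certificate $\alpha$ as the set of pairs $(j,\alpha_j)$, and a $0$-certificate $\gamma$ as the set of pairs $(j,1-\gamma_j)$. Let $\mathcal F$ be the family of encoded $0$-certificates. Certificates for opposite values conflict on some variable. So each encoded $1$-certificate is a *cover* of $\mathcal F$, meaning that it meets every member.

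If $\{x,y\}\in E_i$ and $f(x)=1$, then encoded certificates for $x$ and $y$ meet exactly in $(i,x_i)$. This element therefore belongs to a minimal cover of $\mathcal F$ of size at most $k$. Hence $n(f)$ is at most the size of the union $U$ of all such minimal covers. This is the quantity studied in [4, Theorem 5.2].

Choose a minimal subfamily $(A_t)$ of these covers with union $U$. Each $A_t$ contains an element $a_t$ that lies in no other member of the subfamily. Since $A_t$ is a minimal cover, some $F_t\in\mathcal F$ satisfies $F_t\cap A_t=\{a_t\}$. The pairs $(A_t,F_t\setminus\{a_t\})$ form a set-pair system. Pad their sets with distinct new elements to sizes $k$ and $k-1$, and apply the bound from [3]. $\square$

The maximum number of relevant variables is thus $\Theta(4^k)$ at sensitivity $k$, and $\Theta(4^k/\sqrt k)$ at certificate complexity $k$. We have not determined the best constant in the first bound, which lies between $1/32$ and $4$.
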